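\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sA}{\mathscr A}
\newcommand{\sm}{\mathfrak m}
\newcommand{\tcut}{t_{\mathfrak m}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}{{\textsc{tv}}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Cores, corridors and cutoff for the stochastic Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

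\begin{document}

\begin{abstract}
Lubetzky and Sly proved that Glauber dynamics for the Ising model on $(\Z/n\Z)^d$ has cutoff at every $\beta<\beta_c$, within $O(1)$ of the time at which the magnetization per site falls to $n^{-d/2}$. We give a short proof of this theorem from the same classical input, the exponential decay of the magnetization.

The multi-scale analysis of information percolation clusters is replaced by two first-order differential inequalities. One bounds the $\chi^2$-distance on a small torus by its volume times the squared magnetization. The other carries this bound over to the relative entropy on the full torus, at the price of one unit of time.
\end{abstract}

\maketitle

\section{Introduction}

At infinite temperature, Glauber dynamics for the Ising model is a product chain. It mixes abruptly, at the moment when the bias left in the sum of the spins sinks below the equilibrium fluctuations of that sum. A theorem of Lubetzky and Sly~\cite{LS16} says that this description remains accurate on the torus $\Lambda=(\Z/n\Z)^d$, up to $O(1)$ in time, for every inverse temperature $\beta$ below the critical value $\beta_c$ of $\Z^d$. Two features make the theorem hard.

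\begin{enumerate}[(i)]
\item \emph{The range of temperatures.} Near $\beta_c$ the dynamics is not a perturbation of a product chain.

Earlier and related work: cutoff was first proved in~\cite{LS13} under strong spatial mixing, with an $O(\log\log n)$-window. That hypothesis has since been verified for all $\beta<\beta_c$ by Ding, Song and Sun~\cite{DSS}. The proof of~\cite{LS16} becomes much shorter when $\beta$ is small~\cite{LS15}.

\smallskip
\item \emph{The precision.} To place the mixing time within $O(1)$, one may lose only constant factors in the estimates.

Earlier and related work: Pedrotti and Salez~\cite{PS} have a short general argument for an $O(1)$-window. It covers the Ising model where the Bakry--\'Emery curvature is positive, as it is for small $\beta$, and it does not locate the cutoff. Sly and Yang~\cite{SY} obtain both window and location for the Potts model at small $\beta$, by refining information percolation.
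\end{enumerate}

To our knowledge, the only proof that handles both features is the original one. It rests on a coarse-grained analysis of space-time clusters, with deferred updates, cut-sets, lattice animals and an exponential moment for two copies of the dynamics. The proof below needs none of these.

\subsection{Results}
Let $N=|\Lambda|=n^d$, let $\pi$ be the Ising measure on $\Lambda$, and let $P_t$ be the semigroup of the continuous-time heat-bath or Metropolis dynamics. Write
\[
d_\tv(t)=\max_x\|P_t(x,\cdot)-\pi\|_\tv\,,\qquad \tmix(\epsilon)=\inf\{t\ge0: d_\tv(t)\le\epsilon\}\,.
\]
With $(X_t^+)$ denoting the dynamics started from all-plus, set
\[
\sm_t=\E X_t^+(v)\,,\qquad \tcut=\inf\{t>0:\sm_t\le N^{-1/2}\}\,.
\]

\begin{maintheorem}[{\cite[Theorem 1]{LS16}}]\label{thm:main}
For every $d\ge1$ and $0\le\beta<\beta_c$ there is $C=C(\beta,d)$ such that, for each fixed $0<\epsilon<1$ and all large $n$,
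\[
\tmix(1-\epsilon)\ge\tcut-C\log(1/\epsilon)\,,\qquad \tmix(\epsilon)\le\tcut+C\log(1/\epsilon)\,.
\]
Since $\tcut\asymp\log n$, the dynamics has cutoff at $\tcut$ with an $O(1)$-window.
\end{maintheorem}

We deduce this from the following two bounds, in which $H(\cdot\mid\cdot)$ is relative entropy.

\begin{maintheorem}\label{thm:bounds}
For every $d\ge1$ and $0\le\beta<\beta_c$ there is $C=C(\beta,d)$ such that, for all large $n$,
\begin{align}
\max_x H\big(P_t(x,\cdot)\mid\pi\big)&\le CN\sm_t^2+o(1)&&\text{for all }t\ge\tcut\,,\label{eq:upper}\\
\|P_t(+,\cdot)-\pi\|_\tv&\ge\frac{N\sm_t^2}{C+N\sm_t^2}&&\text{for all }t\ge0\,,\label{eq:lower}
\end{align}
where the $o(1)$-term tends to $0$ as $n\to\infty$, uniformly in $t$.
\end{maintheorem}

The only result about the Ising model that we quote is Theorem~\ref{thm:MO}, the exponential decay of the magnetization on $\Z^d$. This is also the starting point of~\cite{LS16}.

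\subsection{Methods: cores and corridors}
Cut the torus into cubes of poly-logarithmic side and peel a thin layer off each cube. We call what remains the \emph{cores} and what was removed the \emph{corridors}. The relative entropy $H_t$ of the dynamics is the entropy of the cores plus the conditional entropy of the corridors.

\subsubsection*{Cores}
The cores are almost independent, and each evolves as it would on a small torus. There we represent the difference between the laws from two initial states as a nonnegative flow on the edges of the configuration space. By monotonicity, its $L^1$-norm in each coordinate direction is at most $\sm_t$. A log-Sobolev inequality then forces the $L^2$-norm down to the same order, long before time $\tcut$. So the cores contribute $O(N\sm_t^2)+o(1)$.

\subsubsection*{Corridors}
We never estimate the entropy of the corridors itself. Averaged over the translates of the partition, it is a small fraction of the rate at which entropy is being dissipated. Hence
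\[
H_t\le CN\sm_t^2+o(1)-\delta H_t'\qquad\text{with }\delta=O(\log^{-2}n)\,.
\]
Starting from the trivial bound $H_t=O(N)$, this inequality gives~\eqref{eq:upper} after one unit of time.

\subsubsection*{Relation to earlier arguments}
The comparison with poly-logarithmic tori, the use of a log-Sobolev inequality on them, and the support of an update sequence all come from~\cite{LS13}. That paper separates the small tori by running the dynamics for an extra $O(\log\log n)$ time, a step which the corridor inequality removes. The lower bound uses the same test statistic as~\cite{LS16}.

Claim~\ref{clm:erase} is an entropy version of the support lemma of~\cite{LS13}, and an instance of the comparison with erasure channels in information theory~\cite{PW}. Averaging over translated overlaps is familiar from recursive proofs of functional inequalities~\cite{Mar}. The analysis of the flow combines a commutation relation in the style of~\cite{BE} with Nash's method. Passing from $L^1$ to $L^2$ bounds on a gradient by hypercontractivity is an idea from the theory of influences~\cite{Tal,BKS}; see~\cite{Vol} for particle systems.

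The log-Sobolev inequality that we need is known. It follows from strong spatial mixing~\cite{SZ,MO2}, and Bauerschmidt and Dagallier~\cite{BD} proved it for all $\beta<\beta_c$ using~\cite{DSS}. We do not rely on these results, since our proof of the corridor inequality yields it in two more lines.

\subsection{Organization}
Section~\ref{sec:frame} sets up the dynamics as a random map, and Section~\ref{sec:key} states the two key lemmas. Section~\ref{sec:cutoff} derives Theorems~\ref{thm:main} and~\ref{thm:bounds} from them. The lemmas are proved in Section~\ref{sec:proofs}.

\section{Framework of random maps}\label{sec:frame}

\subsection{Preliminaries}
The letters $C,c$ denote positive constants that depend only on $\beta$ and $d$ and may change between occurrences. The side length $n$ is always taken larger than such a constant. We write $B(A,r)$ for the set of sites within $\ell^\infty$-distance $r$ of $A$. Let $\Omega=\{\pm1\}^\Lambda$. For $\sigma\in\Omega$, the configurations $\sigma^v$ and $\sigma^{v\to s}$ are obtained by flipping the spin at $v$ and by setting it to $s$, and
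\[
\partial_vf(\sigma)=f(\sigma^{v\to+})-f(\sigma^{v\to-})\,.
\]

\subsubsection*{Glauber dynamics}
The Ising measure is $\pi(\sigma)\propto\exp(\beta\sum_{\{u,v\}:u\sim v}\sigma_u\sigma_v)$. Flipping a spin changes $\pi$ by a bounded factor. Consequently, given the spins outside a set $A$, each configuration on $A$ has conditional probability at least $e^{-C|A|}$. In particular $\min\pi\ge e^{-CN}$.

The generator is $\sL f(\sigma)=\sum_vc_v(\sigma)(f(\sigma^v)-f(\sigma))$, where
\[
c_v(\sigma)=\big(1+e^{2\beta\sigma_v\sum_{u\sim v}\sigma_u}\big)^{-1}\ \text{(heat-bath)}\quad\text{or}\quad c_v(\sigma)=1\wedge e^{-2\beta\sigma_v\sum_{u\sim v}\sigma_u}\ \text{(Metropolis)}.
\]
These rates are translation invariant, reversible for $\pi$, take values in $[c,1]$, and depend only on the spins at $v$ and its neighbors. They are also \emph{attractive}: $c_v$ is increasing in the other spins when $\sigma_v=-1$, and decreasing when $\sigma_v=+1$. For $V\subset\Lambda$, let $P^V_t$ be the semigroup in which only the sites of $V$ may flip. Its Dirichlet form is
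\[
\cE_V(f)=\tfrac12\sum_{v\in V}\pi\big(c_v(\partial_vf)^2\big)\,,
\]
and we put $\cE=\cE_\Lambda$.

\begin{theorem}[Martinelli and Olivieri~\cite{MO1}]\label{thm:MO}
Let $\beta<\beta_c$. For the dynamics on $\Z^d$ started from all-plus, the expected spin at the origin at time $t$ is at most $Ce^{-ct}$.
\end{theorem}

Theorem~3.1 of~\cite{MO1} (also~\cite[Theorem 4.1]{Mar}) derives this for attractive rates from weak spatial mixing, which holds for all $\beta<\beta_c$ by the sharpness of the phase transition~\cite{ABF,DT}.

\subsubsection*{Divergences}
For probability measures on a finite set, let
\[
H(\mu\mid\nu)=\sum\mu\log(\mu/\nu)\,,\qquad\chi^2(\mu\mid\nu)=\sum(\mu-\nu)^2/\nu\,.
\]
Both are jointly convex, and neither increases when one map is applied to both measures (data processing). For $g\ge0$ let $\Ent_\nu(g)=\nu(g\log g)-\nu(g)\log\nu(g)$. We use two standard inequalities, from~\cite{BH} and~\cite[Theorem A.1]{DS} respectively:
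\begin{align}
\|\mu-\nu\|_\tv^2&\le1-e^{-H(\mu\mid\nu)}\,,\label{eq:BH}\\
\Ent_\nu(f^2)&\le\big(2+\log(1/\min\nu)\big)\Var_\nu(f)\,.\label{eq:crude}
\end{align}

Write $\mu_A$ for the marginal of $\mu$ on $A$, and $E_A$ for the conditional expectation under $\pi$ given the spins \emph{outside} $A$. With $\Ent=\Ent_\pi$, set
\[
\Ent_A(g)=\Ent(g)-\Ent(E_Ag)=\pi\big(g\log(g/E_Ag)\big)\,.
\]
This is the mean entropy of $g$ under $\pi$ conditioned on the spins outside $A$. If $\mu=g\pi$ is a probability measure, the chain rule gives
\begin{equation}\label{eq:chain}
\Ent_A(g)=H(\mu\mid\pi)-H(\mu_{A^c}\mid\pi_{A^c})=\min_kH(\mu\mid k\pi)\,.
\end{equation}
The minimum is over densities $k$ that do not depend on the spins in $A$, and is attained at $k=E_Ag$.

\subsection{Range and support of the updates}
Give each site a Poisson clock of rate $2$, and each ring an independent uniform mark in $[0,1]$. When the clock at $v$ rings, the new spin at $v$ is plus if and only if the mark is below $p_v(\sigma)$. Here $p_v=c_v/2$ if $\sigma_v=-1$, and $p_v=1-c_v/2$ if $\sigma_v=+1$. This update flips the spin with probability $c_v/2$, so its kernel $K_v$ is reversible for $\pi$. It is monotone, since $p_v$ is increasing.

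Composing the updates in $V\times[0,t]$ gives a monotone random map $F_t^V:\Omega\to\Omega$ with kernel $P^V_t$. Put $F_t=F_t^\Lambda$. By monotonicity and spin-flip symmetry,
\begin{equation}\label{eq:m}
\sm_t=\P\big(F_t(+)_v\ne F_t(-)_v\big)\,,
\end{equation}
and outside this event $F_t(\sigma)_v$ does not depend on $\sigma$. Thus $d_\tv(t)\le N\sm_t$, and $\sm_t$ is non-increasing. A disagreement at $v$ persists until the next ring at $v$, so
\begin{equation}\label{eq:slow}
\sm_{t+s}\ge e^{-2s}\sm_t\,.
\end{equation}
It follows that $N\sm_{\tcut}^2=1$ and $\tcut\ge\frac14\log N$.

Consider nearest-neighbor walks $v=v_0,v_1,\dots,v_k$ together with rings at $v_1,\dots,v_k$ whose times lie in $[0,t]$ and are strictly increasing or strictly decreasing. The \emph{range} $R_{v,t}$ is $1$ plus the largest $k$ for which such a walk exists. It is a function of the clocks alone. The expected number of such sequences of length $k$ is at most $2(4dt)^k/k!\le2e^{\kappa t-k}$, where $\kappa=4ed$. Hence
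\begin{equation}\label{eq:range}
\P(R_{v,t}>r)\le6e^{\kappa t-r}\qquad(r\ge0)\,.
\end{equation}
An update reads only the spins at its site and the neighbors of that site. So, for every $V$:
\begin{enumerate}[(R1)]
\item $F_t^V(\sigma)_v$ is determined by the spins of $\sigma$ in $B(v,R_{v,t})$ and the updates in $B(v,R_{v,t}-1)$.
\item Flipping $\sigma_v$ changes $F^V_t(\sigma)$ only inside $B(v,R_{v,t})$. This remains true if the updates are applied in reverse order.
\end{enumerate}

The \emph{support} of a map $F$ on $\Omega$ is the set $\supp F$ of sites $v$ such that $F(\sigma)\ne F(\sigma^v)$ for some $\sigma$. Let
\[
w_t=\max_{\sigma,v}\E\,\#\{u:F_t(\sigma)_u\ne F_t(\sigma^v)_u\}\,.
\]

\begin{lemma}\label{lem:decay}
For all $s,t\ge0$ we have $w_t\le Ce^{-ct}$ and
\begin{equation}\label{eq:fast}
\sm_{t+s}\le Ce^{-cs}\,\sm_t\,.
\end{equation}
In particular $\sm_t\le Ce^{-ct}$ and $\tcut\le C\log n$. Furthermore,
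\begin{equation}\label{eq:supp}
\P(v\in\supp F^V_t)\le Ce^{-ct}\qquad\text{whenever }V\supset B(v,4\kappa t)\,.
\end{equation}
\end{lemma}

\begin{proof}
Changing one spin at a time shows that $F_s$ multiplies Hamming distances by at most $w_s$ in expectation. Thus $w_{t+s}\le w_sw_t$ and, by~\eqref{eq:m}, $\sm_{t+s}\le w_s\sm_t$. In the definition of $w_t$, use~\eqref{eq:m} for $u\in B(v,2\kappa t)$, and (R2) with~\eqref{eq:range} for all other $u$. This gives
\[
w_t\le C(1+t)^d(\sm_t+e^{-\kappa t})\,.
\]
For fixed $t$, (R1) shows that $\sm_t$ converges to its counterpart on $\Z^d$ as $n\to\infty$. By Theorem~\ref{thm:MO} there is therefore a constant $t_0$ with $w_{t_0}\le\frac12$ for all large $n$. As $w_t\le C$ on $[0,t_0]$, submultiplicativity gives $w_t\le Ce^{-ct}$, and~\eqref{eq:fast} follows.

Now let $r=2\kappa t$. Suppose that every $u\in B(v,r)$ has $R_{u,t}\le r$ and $F_t(+)_u=F_t(-)_u$. By (R2), $\sigma_v$ does not affect $F^V_t(\sigma)$ outside $B(v,r)$. By (R1), $F_t^V(\sigma)$ agrees inside $B(v,r)$ with $F_t(\sigma)$, which there does not depend on $\sigma$. So $v\notin\supp F^V_t$. The supposition fails with probability at most $(2r+1)^d(6e^{-\kappa t}+\sm_t)\le Ce^{-ct}$.
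\end{proof}

\section{Two estimates for the lattice up to criticality}\label{sec:key}

Both lemmas below are proved in \S\ref{sec:proofs}. The first consists of a log-Sobolev inequality and the estimate for the corridors.

\begin{lemma}\label{lem:ent}
For every $g:\Omega\to[0,\infty)$ and every $W\subset\Lambda$,
\begin{align}
\Ent(g)&\le C\,\cE(\sqrt g)\,,\label{eq:LSI}\\
\sum_{z\in\Lambda}\Ent_{W+z}(g)&\le C\,|W|\,(\log n)^{3d+2}\,\cE(\sqrt g)\,.\label{eq:corridor}
\end{align}
\end{lemma}

The second is a bound of the form~\eqref{eq:upper}, but only after a waiting time that may exceed $\tcut$. We will apply it to tori so small that this wait is irrelevant.

\begin{lemma}\label{lem:small}
There is $C_0=C_0(\beta,d)$ such that, for every $x\in\Omega$ and $t\ge C_0\log n$,
\[
\chi^2\big(P_t(x,\cdot)\mid\pi\big)\le CN\sm_t^2\,.
\]
\end{lemma}

\section{Cutoff with a constant window}\label{sec:cutoff}

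\subsection{Upper bound modulo Lemmas~\ref{lem:ent} and~\ref{lem:small}}
Set
\[
T=\log^2n\,,\qquad\ell=\lceil\log^3n\rceil\,,\qquad L=\lceil\log^{3d+7}n\rceil\,.
\]
Place $\lfloor n/L\rfloor^d$ disjoint cubes $\Gamma_i$ of side $L$ in $\Lambda$. The core of $\Gamma_i$ is $U_i=\{v:B(v,\ell)\subset\Gamma_i\}$. Let $U=\bigcup_iU_i$, and let $W=\Lambda\setminus U$ be the corridors. Then
\begin{equation}\label{eq:thin}
|W|/N\le C(\ell/L+L/n)\le C(\log n)^{-(3d+4)}\,.
\end{equation}
We will approximate both the dynamics and $\pi$ on $U$ by product measures. The next claim controls the effect of this on the entropy.

\begin{claim}\label{clm:perturb}
Let $\mu,\nu,\mu',\nu'$ be probability measures on a finite set, with $\nu'>0$ and $\min\nu\ge e^{-\lambda}$ for some $\lambda\ge1$. If $\sum|\mu-\mu'|\le\epsilon$ and $\sum|\nu-\nu'|\le\epsilon$, then
\[
H(\mu\mid\nu)\le5\chi^2(\mu'\mid\nu')+5\lambda^2\epsilon\,.
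\]
\end{claim}

\begin{proof}
We have $H(\mu\mid\nu)=\sum\Phi$, where $\Phi=\mu\log(\mu/\nu)-\mu+\nu$ satisfies both $\Phi\le(\mu-\nu)^2/\nu$ and $\Phi\le\lambda|\mu-\nu|$ pointwise. Let $\theta=\max(0,1-\nu/\nu')$, and write $\mu-\nu=p+q$ with
\[
p=(1-\theta)(\mu'-\nu')\,,\qquad q=(\mu-\mu')-(\nu-\nu')+\theta(\mu'-\nu')\,.
\]
Using the first bound on $\Phi$ where $|q|\le|p|$ and the second elsewhere, we get $\Phi\le4p^2/\nu+2\lambda|q|$. Put $\chi^2=\chi^2(\mu'\mid\nu')$. Since $(1-\theta)^2\le\nu/\nu'$, we have $\sum p^2/\nu\le\chi^2$. Since $\sum\theta^2\nu'\le\sum\theta\nu'\le\epsilon$, Cauchy--Schwarz gives $\sum|q|\le2\epsilon+\sqrt{\epsilon\chi^2}$. Finally, $2\lambda\sqrt{\epsilon\chi^2}\le\chi^2+\lambda^2\epsilon$.
\end{proof}

Fix $x\in\Omega$ and let $\mu_t=P_t(x,\cdot)$. All error terms below are uniform in $x$ and $t$.

\begin{lemma}\label{lem:cores}
For $\tcut-1\le t\le T$ we have $H\big((\mu_t)_U\mid\pi_U\big)\le CN\sm_t^2+o(1)$.
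\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if it decays faster than every power of $n$. Turn each $\Gamma_i$ into a torus of side $L$. On it, run the dynamics from $x|_{\Gamma_i}$ with the original clocks and marks. These chains are independent. Let $\mu_t'$ be the joint law of their spins in $U$ at time $t$, let $\pi'=\lim_{t\to\infty}\mu'_t$, and let $\sm_t'$ be the magnetization on the torus of side $L$.

By~\eqref{eq:range}, all the ranges $R_{v,T}$ are at most $\ell$ except with negligible probability. On that event, (R1) shows that the new chains agree with the original one on $U$ up to time $T$, for every initial state. Hence $\|(\mu_t)_U-\mu_t'\|_\tv$ and $|\sm_t-\sm_t'|$ are negligible for $t\le T$. Taking $t=T$, we see that
\[
\|\pi_U-\pi'\|_\tv\le N\sm_T+\|(\mu_T)_U-\mu_T'\|_\tv+N\sm_T'
\]
is negligible as well, by Lemma~\ref{lem:decay}.

For $t\ge\tcut-1$ we have $t\ge C_0\log L$, so Lemma~\ref{lem:small} applies on each small torus. Passing to a marginal does not increase $\chi^2$, and $1+\chi^2$ is multiplicative over products. Therefore
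\[
\chi^2(\mu'_t\mid\pi')\le\big(1+CL^d(\sm_t')^2\big)^{N/L^d}-1\le e^{CN(\sm_t')^2}-1\le CN\sm_t^2+o(1)\,,
\]
where the last step uses $N\sm_t^2\le e^4$, a consequence of~\eqref{eq:slow}. Now apply Claim~\ref{clm:perturb} with $\lambda=CN$ and a negligible $\epsilon$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:upper}]
Let $h_s=\mu_s/\pi$ and $H_s=H(\mu_s\mid\pi)$. The inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ gives
\[
-H_s'=-\pi(\log h_s\cdot\sL h_s)\ge4\,\cE(\sqrt{h_s})\,.
\]
Fix $t\in[\tcut,T]$ and let $s\in[t-1,t]$. By~\eqref{eq:chain}, for each $z\in\Lambda$,
\[
H_s=H\big((\mu_s)_{U+z}\mid\pi_{U+z}\big)+\Ent_{W+z}(h_s)\,.
\]
By Lemma~\ref{lem:cores}, translation invariance and~\eqref{eq:slow}, the first term is at most $a:=CN\sm_t^2+o(1)$, for all $s$ and $z$. By~\eqref{eq:corridor} and~\eqref{eq:thin}, the average of the second term over $z$ is at most $-\delta H'_s$, where $\delta=C\log^{-2}n$. Thus
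\[
H_s\le a-\delta H_s'\qquad(t-1\le s\le t)\,,
\]
which says that $e^{s/\delta}(H_s-a)$ is non-increasing. As $H_{t-1}\le\log(1/\min\pi)\le CN$, we conclude that
\[
H_t\le a+CNe^{-1/\delta}=CN\sm_t^2+o(1)\,.
\]
For $t>T$ we have $H_t\le H_T=o(1)$.
\end{proof}

\subsection{Lower bound on the mixing time}

\begin{proof}[Proof of~\eqref{eq:lower}]
Let $M(\sigma)=\sum_v\sigma_v$ and $\mu=P_t(+,\cdot)$. Then $\pi(M)=0$ and $\mu(M)=\Delta:=N\sm_t$. Note that $|\partial_vP_sM|\le2w_s$. So the martingale $(P_{t-s}M(X_s^+))_{s\le t}$ jumps at rate at most $N$, by at most $2w_{t-s}$ at time $s$. By Lemma~\ref{lem:decay},
\[
\Var_\mu(M)\le4N\int_0^tw_s^2\,ds\le CN\,.
\]
Letting $t\to\infty$ gives $\Var_\pi(M)\le CN$ too. Now Cauchy--Schwarz, with $f=M-\Delta/2$, yields
\[
\Delta^2=\Big(\sum f\cdot(\mu-\pi)\Big)^2\le\sum|\mu-\pi|\cdot\sum f^2(\mu+\pi)\le\|\mu-\pi\|_\tv\,(CN+\Delta^2)\,.\qedhere
\]
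\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $s\ge0$. By~\eqref{eq:fast}, $N\sm_{\tcut+s}^2\le Ce^{-cs}$ and $N\sm_{\tcut-s}^2\ge ce^{cs}$. Theorem~\ref{thm:bounds} and~\eqref{eq:BH} then give
\[
d_\tv(\tcut+s)^2\le1-\exp(-Ce^{-cs})+o(1)\,,\qquad1-d_\tv(\tcut-s)\le\frac{C}{C+e^{cs}}\,.
\]
So the upper limits, as $n\to\infty$, of $d_\tv(\tcut+s)$ and of $1-d_\tv(\tcut-s)$ are at most $\min(1-c,Ce^{-cs})$. This is at most $e^{-\gamma s}$ for all $s\ge0$, for a suitable $\gamma=\gamma(\beta,d)>0$. With $s=(2/\gamma)\log(1/\epsilon)$, both upper limits are at most $\epsilon^2<\epsilon$, as required. \qed

\begin{remark*}
Spin-flip symmetry is used only for~\eqref{eq:m} and for $\pi(M)=0$. In a uniform external field, take~\eqref{eq:m} as the definition of $\sm_t$. One of the two constant initial states then has $|\mu(M)-\pi(M)|\ge N\sm_t$, and we use that state in the lower bound. Theorem~\ref{thm:main} follows whenever the disagreement probability~\eqref{eq:m} decays exponentially on $\Z^d$. This covers the low-temperature setting of~\cite[Theorem 3]{LS16}.
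\end{remark*}

\section{Analysis of entropy and flows}\label{sec:proofs}

\subsection{Forgetting a set of spins}
A random map that usually ignores the spins in $A$ destroys most of the information they carry.

\begin{claim}\label{clm:erase}
Let $F:\Omega\to\Omega$ be a random map with kernel $Q$, let $A\subset\Lambda$, and let $\eta=\P(A\cap\supp F\ne\emptyset)$. For $D\in\{H,\chi^2\}$ and probability measures $\mu,\nu$ with $\nu>0$,
\begin{equation}\label{eq:erase}
D(\mu Q\mid\nu Q)\le(1-\eta)\,D(\mu_{A^c}\mid\nu_{A^c})+\eta\,D(\mu\mid\nu)\,.
\end{equation}
In particular, if $\pi Q=\pi$ then
\begin{equation}\label{eq:drop}
(1-\eta)\big[D(\mu\mid\pi)-D(\mu_{A^c}\mid\pi_{A^c})\big]\le D(\mu\mid\pi)-D(\mu Q\mid\pi)\,.
\end{equation}
\end{claim}

\begin{proof}
By convexity, $D(\mu Q\mid\nu Q)\le\E D(\mu\circ F^{-1}\mid\nu\circ F^{-1})$. By data processing, the integrand is at most $D(\mu\mid\nu)$. When $A\cap\supp F=\emptyset$, the map $F$ is a function of the spins in $A^c$, so the integrand is at most $D(\mu_{A^c}\mid\nu_{A^c})$.
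\end{proof}

As a first application we treat balls, where a polynomial loss in the radius is affordable.

\begin{claim}\label{clm:balls}
For all $g\ge0$ and $r\ge1$ we have $\sum_v\Ent_{B(v,r)}(g)\le Cr^{2d+1}\cE(\sqrt g)$.
\end{claim}

\begin{proof}
Let $f=\sqrt g$, normalized so that $\pi(f)=1$. Put $A=B(v,r)$, $t=C_1r$ and $V=B(A,4\kappa t)$. If the constant $C_1$ is large, then~\eqref{eq:supp} and a union bound give $\P(A\cap\supp F_t^V\ne\emptyset)\le\frac12$. Apply~\eqref{eq:drop} with $D=\chi^2$, $F=F^V_t$ and $\mu=f\pi$. By reversibility $\mu Q=(P_t^Vf)\pi$, so in the norm of $L^2(\pi)$,
\[
\tfrac12\|f-E_Af\|_2^2\le\|f\|_2^2-\|P^V_tf\|_2^2\le2t\,\cE_V(f)\,,
\]
the last step by the spectral theorem. Applying~\eqref{eq:crude} to $\pi$ conditioned on the spins outside $A$, we get
\[
\Ent_A(g)\le C|A|\,\|f-E_Af\|_2^2\le Cr^{d+1}\cE_V(f)\,.
\]
Now sum over $v$. Each site belongs to at most $Cr^d$ of the sets $V$.
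\end{proof}

\subsection{Entropy along the updates: Proof of Lemma~\ref{lem:ent}}
We may assume that $g>0$ and $\pi(g)=1$. Let $\tau=C_1\log n$ and $V=B(W,4\kappa\tau)$, where the constant $C_1$ is so large that $\P(W\cap\supp F^V_\tau\ne\emptyset)\le\frac12$ for every $W$. This is possible by~\eqref{eq:supp}.

Condition on the clocks but not on the marks. Let $v_1,\dots,v_j$ be the sites of the rings in $V\times[0,t]$, in chronological order. The conditional kernel of $F^V_t$ is $Q_t=K_{v_1}\cdots K_{v_j}$, which preserves $\pi$. By reversibility, $(g\pi)Q_t$ has density
\[
g_t=K_{v_j}\cdots K_{v_1}g\,.
\]
Applying~\eqref{eq:drop} with $D=H$ and averaging over the clocks gives $\frac12\Ent_W(g)\le\Ent(g)-\E\Ent(g_\tau)$. A ring at $v$ leaves $E_{\{v\}}g_t$ unchanged, so it lowers $\Ent(g_t)$ by at most $\Ent_{\{v\}}(g_{t-})$. Rings occur at rate $2$, and hence
\begin{equation}\label{eq:sumrings}
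\Ent_W(g)\le4\sum_{v\in V}\int_0^\tau\E\Ent_{\{v\}}(g_t)\,dt\,.
\end{equation}

We next bound $\Ent_{\{v\}}(g_t)$ in terms of $g$, again given the clocks. Let $A=B(v,R_{v,t})$ and $\nu=(E_Ag)\pi$. The density of $\nu Q_t$ is $K_{v_j}\cdots K_{v_1}E_Ag$. Its value at $\sigma$ is the mean of $E_Ag$ at the configuration obtained from $\sigma$ by applying the updates in reverse order. By (R2), flipping $\sigma_v$ changes that configuration only inside $A$, so this density does not depend on $\sigma_v$. Also, $g\pi$ and $\nu$ have the same marginal on $A^c$. Thus~\eqref{eq:chain} and~\eqref{eq:erase} give
\[
\Ent_{\{v\}}(g_t)\le H\big((g\pi)Q_t\mid\nu Q_t\big)\le\P\big(A\cap\supp F^V_t\ne\emptyset\mid\text{clocks}\big)\,\Ent_A(g)\,.
\]
Substituting this into~\eqref{eq:sumrings},
\begin{equation}\label{eq:master}
\Ent_W(g)\le4\sum_{v\in V}\sum_{r\ge1}\Ent_{B(v,r)}(g)\int_0^\tau\P\big(R_{v,t}=r\,,\ B(v,r)\cap\supp F_t^V\ne\emptyset\big)\,dt\,.
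\end{equation}

For~\eqref{eq:LSI}, take $W=V=\Lambda$. By~\eqref{eq:range} and~\eqref{eq:supp}, the probability in~\eqref{eq:master} is at most $C\min(e^{\kappa t-r},r^de^{-ct})$. Splitting at $t=r/(2\kappa)$ shows that its integral is at most $Ce^{-cr}$. Claim~\ref{clm:balls} then gives
\[
\Ent(g)\le C\sum_{r\ge1}e^{-cr}r^{2d+1}\cE(\sqrt g)\le C\,\cE(\sqrt g)\,.
\]

For~\eqref{eq:corridor}, bound the probability by $\P(R_{0,t}=r)$ and sum~\eqref{eq:master} over the translates of $W$. Every site lies in $V+z$ for exactly $|V|\le C\tau^d|W|$ values of $z$. So Claim~\ref{clm:balls} and~\eqref{eq:range} give
\[
\sum_z\Ent_{W+z}(g)\le C|V|\,\cE(\sqrt g)\int_0^\tau\E\big[R_{0,t}^{2d+1}\big]\,dt\le C|W|\,\tau^{3d+2}\,\cE(\sqrt g)\,.
\]
This completes the proof. \qed

\subsection{From $L^1$ to $L^2$ for flows: Proof of Lemma~\ref{lem:small}}
A \emph{flow} is a family $\omega=(\omega_v)_{v\in\Lambda}$ of real functions on $\Omega$ such that $\omega_v$ does not depend on $\sigma_v$. Equivalently, it is a function on the edges of the hypercube $\Omega$. An example is the gradient $\partial f=(\partial_vf)_v$. We use the inner product $\langle\omega,\omega'\rangle=\sum_v\pi(\omega_v\omega_v')$ and its norm $\|\cdot\|$.

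\begin{claim}\label{clm:commute}
There is a linear operator $\sA$ on flows, with nonnegative off-diagonal entries as a matrix indexed by edges, such that $\partial\sL=\sA\partial$ and
\begin{equation}\label{eq:garding}
\langle\omega,\sA\omega\rangle\le-\sum_v\cE(\omega_v)+C\|\omega\|^2\qquad\text{for every flow }\omega\,.
\end{equation}
\end{claim}

\begin{proof}
For $u\ne v$, let $a_{uv}(\sigma)=\min(c_u(\sigma),c_u(\sigma^v))$ and $b_{uv}(\sigma)=|c_u(\sigma)-c_u(\sigma^v)|$. Define
\begin{align*}
(\sA\omega)_v(\sigma)={}&\sum_{u\ne v}\Big(a_{uv}(\sigma)\big[\omega_v(\sigma^u)-\omega_v(\sigma)\big]+b_{uv}(\sigma)\,\omega_u(\sigma^{v\to-\sigma_u})\Big)\\
&-\big(c_v(\sigma)+c_v(\sigma^v)\big)\omega_v(\sigma)\,.
\end{align*}
This does not depend on $\sigma_v$, and the off-diagonal entries are nonnegative.

Let $\xi=\sigma^{v\to+}$ and $\zeta=\sigma^{v\to-}$. The contribution of the site $u$ to $\partial_v\sL f(\sigma)$ is
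\[
c_u(\xi)\big[f(\xi^u)-f(\xi)\big]-c_u(\zeta)\big[f(\zeta^u)-f(\zeta)\big]\,.
\]
For $u=v$ this equals $-(c_v(\xi)+c_v(\zeta))\partial_vf(\sigma)$. For $u\ne v$, the common part $a_{uv}$ of the two rates contributes $a_{uv}[\partial_vf(\sigma^u)-\partial_vf(\sigma)]$. By attractiveness, the excess rate $b_{uv}$ belongs to $\xi$ if $\sigma_u=-1$ and to $\zeta$ if $\sigma_u=+1$. It contributes $b_{uv}\partial_uf(\xi)$ in the first case and $b_{uv}\partial_uf(\zeta)$ in the second. Hence $\partial\sL=\sA\partial$.

Unless $u\sim v$, we have $a_{uv}=c_u$ and $b_{uv}=0$. So $(\sA\omega)_v-\sL\omega_v$ is a sum of boundedly many terms with bounded coefficients. Each term is a value of $\omega_v$, or of $\omega_u$ with $u\sim v$, at $\sigma$ with at most one specified spin altered. Altering a spin changes $\pi$ by a bounded factor, so Cauchy--Schwarz gives~\eqref{eq:garding}.
\end{proof}

Fix $x\in\Omega$ other than the all-minus state. Join all-minus to $x$ by a path that raises one spin at a time. If this path crosses an edge $e\subset\Omega$ in direction $v$, set $\rho_v(0)=\mathbf 1_e/\pi(e)$; otherwise set $\rho_v(0)=0$. Then $f(x)-f(-)=\langle\rho(0),\partial f\rangle$ for all $f$, and $\|\rho(0)\|^2\le Ne^{CN}$.

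Let $\rho(t)=e^{t\sA^*}\rho(0)$. By Claim~\ref{clm:commute}, this flow is nonnegative and $\partial P_t=e^{t\sA}\partial$. Therefore
\begin{equation}\label{eq:flow}
P_tf(x)-P_tf(-)=\langle\rho(t),\partial f\rangle\,.
\end{equation}
For $f(\sigma)=\sigma_v$, the right-hand side is $2\pi(\rho_v(t))$ and the left-hand side is at most $2\sm_t$. This is the $L^1$ bound
\begin{equation}\label{eq:L1}
\pi(\rho_v(t))\le\sm_t\,.
\end{equation}

To upgrade it, put $S_v=\pi(\rho_v(t)^2)$ and $S=\sum_vS_v>0$, and consider
\[
y(t)=\log\frac{S(t)}{N\sm_t^2}\,.
\]
For $f\ge0$, Jensen's inequality under the probability measure $f^2\pi/\pi(f^2)$ gives
\[
\Ent(f^2)\ge\pi(f^2)\log\frac{\pi(f^2)}{\pi(f)^2}\,.
\]
Write~\eqref{eq:LSI} as $\cE(f)\ge\alpha\Ent(f^2)$, with $\alpha=\alpha(\beta,d)>0$. Then~\eqref{eq:L1} and the convexity of $s\mapsto s\log s$ yield
\[
\sum_v\cE(\rho_v)\ge\alpha\sum_vS_v\log\frac{S_v}{\sm_t^2}\ge\alpha Sy\,.
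\]
By~\eqref{eq:garding}, $S'=2\langle\rho,\sA\rho\rangle\le(C-2\alpha y)S$. By~\eqref{eq:slow}, $-\frac{d}{dt}\log\sm_t\le2$. Altogether,
\[
y'\le C-2\alpha y\,,\qquad y(0)\le CN\,,
\]
and so $y(t)\le C+CNe^{-2\alpha t}$. Thus $\|\rho(t)\|^2\le CN\sm_t^2$ for all $t\ge(2\alpha)^{-1}\log N$.

For such $t$, apply~\eqref{eq:flow} to $P_1f$. The rates are bounded below, so $\|\partial P_1f\|^2\le C\cE(P_1f)\le C\|f\|_2^2$, the last step by the spectral theorem. Using~\eqref{eq:slow} once more,
\[
|P_{t+1}f(x)-P_{t+1}f(-)|\le C\sqrt N\,\sm_{t+1}\|f\|_2\qquad\text{for every }x\in\Omega\,.
\]
Since $\pi(f)$ is an average of values of $P_{t+1}f$, the same bound holds for $|P_{t+1}f(x)-\pi(f)|$, with $2C$ in place of $C$. Finally, take $f=P_{t+1}(x,\cdot)/\pi-1$. Then both $P_{t+1}f(x)-\pi(f)$ and $\|f\|_2^2$ equal $\chi^2(P_{t+1}(x,\cdot)\mid\pi)$, which is therefore at most $CN\sm_{t+1}^2$. \qed

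\end{document}
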